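\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
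\newcommand{\sm}{\mathsf m}
\newcommand{\fs}{\mathsf s}
\newcommand{\ft}{\mathsf t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Invariant measures of full support for supercritical NLS]{Invariant measures of full support for the energy supercritical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing Schr\"odinger equation on $\T^d$, $d\ge3$, with an odd power $p\ge7$. We construct an invariant probability measure on $C^\infty(\T^d)$ that charges every ball of $L^2(\T^d)$, and every ball of $L^q(\T^d)$ for $q<p-1$. Almost every solution is global and quasi-periodic, and each of its Sobolev norms stays comparable to its initial value. The laws of the mass and of the energy have densities. In particular, the data of global smooth recurrent solutions are dense in $L^2$. The proof adds to a given datum concentrated high frequency waves of small mass, which turn it into a nondegenerate equilibrium of a resonant system. A multiscale argument then shows that such equilibria persist.
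\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
This paper concerns the equation
\begin{equation}\label{NLS}
\partial_tu=i(\Delta u-|u|^{p-1}u),\qquad x\in\T^d=(\R/2\pi\Z)^d,
\end{equation}
where $d\ge3$ and $p=2m-1\ge7$ is an odd integer. For $d=3$ these are exactly the energy supercritical powers for which the nonlinearity is smooth. The mass and the energy
\[
M(u)=\frac12\int|u|^2,\qquad E(u)=\int\Big(\frac12|u|^2+\frac12|\nabla u|^2+\frac{|u|^{p+1}}{p+1}\Big)
\]
are conserved. The critical exponent $\frac d2-\frac2{p-1}$ exceeds $1$, so they do not control the norms used in the local theory.

Smooth solutions can blow up. On $\R^d$ this was proved by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} for some $d\ge5$. A preprint of Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} includes $(d,p)=(3,27)$. According to the preprint \cite{OAI}, on $\T^{12}$ and for a large odd power, the blow-up data contain an open subset of a high Sobolev space. A global theory must therefore select its data, and we ask how widely these can be spread in the phase space.

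\subsection{Invariant measures and invariant tori}
Sy \cite{Sy} combined Bourgain's globalization argument \cite{B94} with the fluctuation-dissipation method of Kuksin and Shirikyan \cite{KS}. For each $s\ge2$ he obtained an invariant measure on $H^s(\T^3)$ for which \eqref{NLS} is almost surely globally well-posed, with a slowly growing bound on the norms of order less than $s$. His measure is nontrivial in two senses: it charges data of arbitrarily large norm, and the laws of $M$ and $E$ have densities. The method was extended to the ball by Sy and Yu \cite{SY}, and to compact manifolds and lower regularities by Gueye, Longmou-Moffo and Sy \cite{GLS}. For other equations, lower bounds on the dimension of such measures appear in \cite{FS,LS}.

These properties do not locate the support. For instance, a Gaussian measure on the constant functions is nontrivial in both of the above senses.

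Invariant tori are another source of invariant measures. Quasi-periodic solutions of \eqref{NLS} were constructed by Wang \cite{W} and by Procesi and Procesi \cite{PP}. They bifurcate from linear waves. On the circle, infinite-dimensional tori are known \cite{BGR}, and so are large tori for perturbations of the integrable cubic equation \cite{BKM}. We know of no earlier result that gives a global smooth solution of \eqref{NLS} near an arbitrary datum in $L^2$.

\subsection{The methodology of the paper}
Let $f$ be a trigonometric polynomial. We add to $f$ finitely many waves whose frequencies tend to infinity along a prescribed algebraic pattern. In the limit only resonant interactions survive, and we arrange that the limit system has a nondegenerate relative equilibrium close to $f$. Three constructions are used.

First, narrow spikes lock the phases of the Fourier coefficients of $f$. This gives an equilibrium of an equation with an artificial real Fourier multiplier. Second, the multiplier is removed one mode at a time. Its role is taken over by a concentrated eigenfunction of the Laplacian, which is small in $L^2$ and large in $L^{p-1}$, and which couples the mode to a high frequency partner as in optical phase conjugation. These two steps are variational, so they may produce degenerate critical points. The third construction removes any degeneracy, by exciting weak normal modes whose frequencies detect every deformation of the solution.

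The use of waves that are small in one Lebesgue norm and large in another is borrowed from intermittent convex integration \cite{BV}. Designing resonant sets out of rectangles goes back to \cite{CKSTT}.

To return to \eqref{NLS} we follow the Newton scheme of Craig and Wayne \cite{CW} and Bourgain \cite[Chapter 19]{B05}. From the latter we take the use of Cartan's lemma, of eigenvalue variation and of a weak second Melnikov condition. The counting of bad sites along chains is as in \cite{B05,BB}. The potential in our linearized operator is large, so the first scales need a different argument, which rests on the polynomial structure of the frequencies.

\subsection{Main results}

\begin{thm}\label{main}
Let $d\ge3$ and let $p\ge7$ be odd. There are a Borel probability measure $\mu$ on $C^\infty(\T^d)$ and a $\sigma$-compact set $\Sigma$ with $\mu(\Sigma)=1$ such that the following holds.
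\begin{enumerate}
\item Every $u_0\in\Sigma$ generates a global smooth solution $\phi^tu_0$ of \eqref{NLS}. It is quasi-periodic in time, and unique in $C(\R,H^s)$ for $s>d/2$. Moreover $\phi^t\Sigma=\Sigma$, and $\mu$ is invariant under $\phi^t$.
\item For every $1\le q<p-1$, every $f\in L^q(\T^d)$ and every $\eps>0$,
\[
\mu\{u:\|u-f\|_{L^q}<\eps\}>0 .
\]
\item For every $s\ge0$ there is $C_s$ such that
\[
\sup_{t\in\R}\|\phi^tu_0\|_{H^s}\le C_s\|u_0\|_{H^s}\qquad\text{for all }u_0\in\Sigma .
\]
For $s>d/2$ and $u_0,v_0\in\Sigma$ we also have
\[
\|\phi^tu_0-\phi^tv_0\|_{H^s}\le e^{C_s|t|(\|u_0\|_{H^s}+\|v_0\|_{H^s})^{p-1}}\|u_0-v_0\|_{H^s}.
\]
\item The laws of $M$ and $E$ under $\mu$ are absolutely continuous.
\end{enumerate}
\end{thm}

\begin{cor}
The initial data of global smooth quasi-periodic solutions of \eqref{NLS} are dense in $L^q(\T^d)$ for every $q<p-1$, in particular in $L^2(\T^d)$.
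\end{cor}

Compared with \cite[Theorem 1.1]{Sy}, large data are replaced by full support, slow growth is replaced by a uniform bound without loss of derivatives, and one measure serves for all $s$. Here, as in the proof in \cite{Sy}, the Lipschitz constant depends on the size of the solutions. Our measure is invariant under $u\mapsto e^{i\theta}u$, so the theorem also holds with $\Delta-1$ in place of $\Delta$, which is the form used in \cite{Sy}.

\begin{rmq}
The strongest statement one could ask for is full support in every $H^s$. By \cite{OAI} this fails for some of the pairs $(d,p)$ covered here. We do not decide what happens in $L^q$ with $q\ge p-1$, or in $H^s$ with small $s>0$. Unlike \cite{Sy}, we do not treat powers that are not odd integers. Also, $\mu$ is carried by countably many finite-dimensional families of tori, so the theorem says nothing about Gaussian data.
\end{rmq}

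\subsection{Organization of the paper}
Section \ref{S2} introduces the resonant systems. Sections \ref{S3}--\ref{S5} construct a nondegenerate resonant solution near a given datum. Section \ref{S6} contains the small divisor estimates and Section \ref{S7} the Newton scheme. The measure is constructed in Section \ref{S8}.

\subsection*{General notations}
All tori carry their normalized Haar measure, and $\E$ denotes the corresponding mean. The canonical basis of $\Z^d$ is $\mathbf e_1,\dots,\mathbf e_d$. Complex vector spaces are given the real scalar product $\re\langle\cdot,\cdot\rangle$.

\section{Resonant systems}\label{S2}

\subsection{Configurations}
Let $\mathcal R$ be the ring of polynomials in countably many indeterminates, with rational coefficients and integer constant term. We consider elements $z=(\ch z,\kappa(z),\tau(z))$ of the group $\Z\times\mathcal R^d\times\mathcal R$, and call $\ch z$ the charge. One should think of the wave $e^{i(\theta\ch z+\kappa(z)\cdot x-\tau(z)t)}$, the indeterminates being very large integers.

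A \emph{site} is an element of charge $1$. For a site we put $Q(z)=|\kappa(z)|^2-\tau(z)$. We identify $k\in\Z^d$ with the \emph{low} site $(1,k,0)$, and write $\Lambda_0$ for the group generated by the low sites.

\begin{defi}
A \emph{configuration} is a finitely generated group $\Lambda\supset\Lambda_0$ on which $(\ch,\kappa)$ is injective, and whose \emph{resonant set}
\[
Z=\{z\in\Lambda:\ch z=1,\ Q(z)\text{ is a constant polynomial}\}
\]
contains only finitely many sites that are not low.
\end{defi}

Any group between $\Lambda_0$ and a configuration is a configuration.

\begin{lem}\label{generic}
Let $\fq$ be a nondegenerate isotropic quadratic form over $\mathbb Q$ in $N\ge3$ variables, and let $0\ne v\in\mathcal R^N$. Using new indeterminates, one can find $v'\in\mathcal R^N$ with $\fq(v')=\fq(v)$ and with the following property. If $P$ is a polynomial of degree at most $2$ with coefficients in the old indeterminates, and $P(v')$ does not involve the new ones, then $P=a\fq+b$.
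\end{lem}

\begin{proof}
The algebraic group $SO(\fq)$ is generated by the unipotent radicals of the stabilizers of two non-orthogonal rational isotropic lines. A long enough alternating product of their generic elements is therefore a dominant polynomial map $g$ into $SO(\fq)$, with rational coefficients and $g(0)=1$. By Witt's theorem, over an algebraically closed field the orbit of $v$ consists of all nonzero points of the irreducible quadric $\fq=\fq(v)$. So $v'=gv$ is a generic point of this quadric.
\end{proof}

\begin{lem}\label{ops}
A configuration $\Lambda$ can be enlarged in each of the following ways.
\begin{enumerate}
\item[(a)] To $\Lambda\oplus\Z\beta$, with any prescribed $\ch\beta$ and no new resonant site.
\item[(b)] To $\Lambda\oplus\Z\fs$, with the single new resonant site $\fs$, and $Q(\fs)=0$. We call $\fs$ a \emph{free mode}.
\item[(c)] To $\Lambda\oplus\Z\fs\oplus\Z\fs'$, with new resonant sites $\fs$, $\fs'$, $\fs+\fs'-x$, on which $Q=0,0,\delta$. Here $x$ is any site of $\Lambda$, and $\delta$ is any integer with the parity of the constant term of $Q(x)$.
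\item[(d)] To $\Lambda\oplus\Z\mathsf c\oplus\Z^3$, with new resonant sites $\mathsf c+\gamma$, $|\gamma|=R$, on which $Q=|k|^2$, and $2\mathsf c-k$, on which $Q=|k|^2+2\delta$. Here $k$ is any low site, and $R,\delta$ are any positive integers with $\delta\equiv1\pmod4$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), take new indeterminates for $\kappa(\beta)$ and $\tau(\beta)$. In (b), take $\fs=(1,S,|S|^2)$ with $S$ new. For $y\in\Lambda$, the part of $Q(y+j\fs)$ involving $S$ is $(j^2-j)|S|^2+2jS\cdot\kappa(y)$. For a site it vanishes only if $j=0$, or if $j=1$ and $y=0$.

In (c), take $(A,A')$ from Lemma \ref{generic} with $A\cdot A'=\frac12(Q(x)+\delta)$. Let $\fs,\fs'$ be the sites with $Q=0$ and with $\kappa=\kappa(x)+A$ and $\kappa(x)+A'$. Then $Q(\fs+\fs'-x)=\delta$. For a site $y\in\Lambda$, and up to old terms, $Q(y+j(\fs-x)+j'(\fs'-x))$ equals
\[
(j^2-j)|A|^2+(j'^2-j')|A'|^2+2(\kappa(y)-\kappa(x))\cdot(jA+j'A').
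\]
So a new resonant site has $j,j'\in\{0,1\}$ and $y=x$.

In (d), $\delta$ is a sum of three squares. Lemma \ref{generic} thus gives a generic $(b,\rho)\in\mathcal R^{d+1}$ with $|b|^2-R^2\rho^2=\delta$. For $j\in\Z$ and $\gamma\in\Z^3\subset\Z^d$, put
\[
g(j,\gamma)=\big(0,\ jb+\rho\gamma,\ 2k\cdot(jb+\rho\gamma)+2\rho\,b\cdot\gamma+j(|b|^2+R^2\rho^2)\big).
\]
Set $\mathsf c=k+g(1,0)$ and identify $\gamma$ with $g(0,\gamma)$. For a site $y\in\Lambda$,
\[
Q(y+g(j,\gamma))=Q(y)+2(\kappa(y)-k)\cdot(jb+\rho\gamma)+|(j-1)b+\rho\gamma|^2-R^2\rho^2+(j-1)\delta .
\]
If this is constant, then $(j-1)\gamma=0$, $|\gamma|^2=R^2(1-(j-1)^2)$ and $j(\kappa(y)-k)=0$. This gives the stated sites.

In every case $(\ch,\kappa)$ remains injective, because the new vectors satisfy no affine relation.
\end{proof}

\subsection{The resonant equation}
Let $e_z$, $z\in\Lambda$, be the characters of the torus $\widehat\Lambda$ dual to $\Lambda$. A \emph{field} is a function $U=\sum_{z\in Z}U_ze_z$ with
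\[
\|U\|=\sum_{k\text{ low}}e^{|k|}|U_k|+\sum_{z\text{ not low}}|U_z|<\infty .
\]
Its support is $\{z:U_z\ne0\}$. Trigonometric polynomials on $\T^d$ are viewed as fields supported on low sites. Given a homomorphism $\xi:\Lambda\to\R$ and a finitely supported real function $V$ on the low sites, let
\begin{equation}\label{action}
\cA(U)=\sum_{z\in Z}\big(Q(z)+V(z)-\xi(z)\big)|U_z|^2+\frac1m\E|U|^{2m}.
\end{equation}
A critical point of $\cA$ is called a \emph{solution} with frequency $\xi$ and multiplier $V$.

The functional is invariant under the translations of $\widehat\Lambda$. These give the \emph{symmetry directions} $(i\ell(z)U_z)_z$, where $\ell\in\operatorname{Hom}(\Lambda,\R)$. A solution is \emph{nondegenerate} if its support generates $\Lambda$, and if both the Hessian $\cA''(U)$ and its restriction to $U^\perp$ have only symmetry directions in their kernels.

Since $Q(k)-\xi(k)\to\infty$, the coefficients $U_k$ with $|k|$ large can be eliminated by a contraction argument. Hence Hessians have compact resolvent, and the implicit function theorem applies on a slice transverse to the symmetries, as in finite dimension.

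A free mode $\fs$ enters $\cA$ only through $I_\fs=|U_\fs|^2$, and its own equation can always be satisfied by the choice of $\xi(\fs)$. The polynomial $\E|U|^{2m}$ is symmetric in the variables $I_\fs$, so
\begin{equation}\label{twins}
\partial_{I_\fs}\cA-\partial_{I_{\fs'}}\cA=\xi(\fs')-\xi(\fs)+(I_\fs-I_{\fs'})\,G(U)
\end{equation}
with $G$ smooth. We say that a solution has \emph{twins} if the last two operations used to build $\Lambda$ add free modes $\fs,\fs'$, and $I_\fs=I_{\fs'}$.

Call a field \emph{chiral} if $U_{\mathbf e_j}\neq0$ for all $j$ and
\[
\fp_0(U):=U_0^2\,\overline{U_{\mathbf e_1}U_{-\mathbf e_1}}\notin\R .
\]
Until the end of Section \ref{S5} we fix $2\le q<p-1$, a chiral trigonometric polynomial $f$, and $\eps>0$. A field is \emph{close} if $\|U-f\|_{L^q(\widehat\Lambda)}<\eps$. We take $\eps$ so small that close fields are chiral and satisfy $|U_0|\ge|f_0|/2$.

\begin{thm}\label{design}
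Some configuration carries a close nondegenerate solution with twins and with $V=0$.
\end{thm}

The proof uses the following intermediate notion.

\begin{defi}
Let $\cK$ be a finite set of low sites. The pair $(\Lambda,\cK)$ is \emph{solvable} if there is $C_*$ with the following property. Add finitely many free modes $\fs$ to $\Lambda$ and choose numbers $a_\fs>0$. Then for all small $\eta>0$ there is a close solution $X=U+\eta\sum a_\fs e_\fs$, where $U$ is a field on $\Lambda$, such that
\[
\|U\|\le C_*,\qquad|\xi(k)|\le C_*(1+|k|)\ \text{ for low }k,\qquad\supp V\subset\cK .
\]
\end{defi}

\section{Locking the phases}\label{S3}

In this section a \emph{torus} is a set of trigonometric polynomials on $\T^d$ with prescribed moduli $|U_k|$. A \emph{trap} for a continuous function on a torus is an open set on which its supremum is larger than its maximum on the boundary. Traps persist under uniformly small perturbations. For a coset $\cL$ of a nonzero subgroup of $\Z^d$, put
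\[
\|U\|_\cL=\sup_x\Big|\sum_{k\in\cL}U_ke^{ik\cdot x}\Big|.
\]

\begin{lem}\label{comb}
Let $\cL'\subset\cL$ have density zero in $\cL$, and let $F>0$. There are tori $\cT_N$ with spectrum in $\cL\setminus\cL'$, and numbers $c_N$, such that $\max_{\cT_N}\|w\|_{L^{p-1}}\to0$ and
\[
\max_{w\in\cT_N}\E|U+w|^{2m}-c_N\longrightarrow\E|U|^{2m}+F\|U\|_\cL
\]
uniformly for $U$ in any fixed torus.
\end{lem}

\begin{proof}
Identify $\cL$ with $\Z^l$, and functions with spectrum in $\cL$ with functions on $\T^l$. Define $\cT_N$ by $|w_k|=AN^{-l}$ on $[-N,N]^l\setminus\cL'$ and $w_k=0$ elsewhere. Let $w_+$ be its element with nonnegative coefficients. Counting solutions of linear equations, we see that each fixed Fourier coefficient of $|w_+|^{p-1}w_+$ equals $(c+o(1))A^pN^{-l}$, with the same $c>0$. Choose $A$ so that $2mcA^pN^{-l}=F$. Then $A\to\infty$.

On $\cT_N$ we have $|w|\le CA$ and $\E|w|^2\asymp A^2N^{-l}$. Hence $\E|w|^p\le C$ and $\E|w|^{p-1}\to0$, and
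\begin{equation}\label{expand}
\E|U+w|^{2m}=\E|w|^{2m}+2m\re\E\big(|w|^{p-1}w\,\overline U\big)+\E|U|^{2m}+o(1).
\end{equation}
The first term is at most $c_N:=\E|w_+|^{2m}$, and the second is bounded. The functions $e^{i\theta}w_+(\cdot-y)$ give the required lower bound.

For the upper bound let $w$ be a maximizer, so that $\E|w|^{2m}\ge c_N-O(1)$. Let $g$ and $g_+$ be the Fourier transforms of $|w|^2$ and $|w_+|^2$. Since $|g|\le g_+$, we get $\sum_h(g_+-|g|)\,g_+^{*(m-1)}=O(1)$. For $|h|\le N$ we have $g_+^{*(m-1)}(h)\ge cA^{2m-2}N^{-l}$. Therefore
\[
N^{-l}\sum_{|h|\le N}\frac{g_+(h)-|g(h)|}{g(0)}=O(1/A).
\]
Let $\rho$ be the probability measure with density $|w|^2/g(0)$, and fix $\vartheta>0$. For $|h|\le\vartheta N$ and $N$ large, $g_+(h)\ge(1-C\vartheta)g(0)$. So $|\hat\rho(h)|\ge1-C\vartheta$ for all but $o(N^l)$ of these $h$. This inequality says that $e^{ih\cdot y}$ is within $C\sqrt\vartheta$ of a unimodular constant in $L^2(\rho)$, so it passes to differences with a larger $C$. Any fixed $h$ is a difference of two such frequencies, and thus $|\hat\rho(h)|\to1$.

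Along a subsequence, $\rho$ therefore converges to a Dirac mass $\delta_y$. Since $|w|^p\le C|w|^2/g(0)$, along a further subsequence $|w|^{p-1}w\rightharpoonup\zeta\delta_y$. The Fourier coefficients of $|w|^{p-1}w$ are dominated by those of $|w_+|^{p-1}w_+$, so $2m|\zeta|\le F$. Now \eqref{expand} gives the upper bound.
\end{proof}

\begin{prop}\label{lock}
The pair $(\Lambda_0,\cK)$ is solvable for some $\cK$.
\end{prop}

\begin{proof}
Let $\cS_0$ be the spectrum of $f$. Choose $k_0\notin\cS_0$ not collinear with any two points of $\cS_0$, and a large integer $n_0$. Consider the cosets
\[
\cL_*=k_0+n_0\Z^d,\qquad\cL_k=k_0+\Z(k-k_0)\quad(k\in\cS_0),
\]
and the points $k^*=k_0+n_0(k-k_0)$. Let $\cT$ be the torus with moduli $|f_k|$ on $\cS_0$, and with very small positive moduli at $k_0$ and at the points $k^*$. Its spectrum meets $\cL_k$ in $\{k_0,k,k^*\}$, and it meets $\cL_*$ in $k_0$ and the points $k^*$.

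The function $\Psi=\|\cdot\|_{\cL_*}+\sum_k\|\cdot\|_{\cL_k}$ is maximal on $\cT$ exactly when, on each of these cosets, the phases have the form $e^{i(\theta+k\cdot x)}$. After a symmetry, the coefficients on $\cL_*$ are then positive. The remaining conditions say that $U_k/|U_k|$ is an $n_0$-th root of unity for each $k\in\cS_0$. So the maximum set is a finite union of symmetry orbits, and one of them passes within $\eps/4$ of $f$ in $L^q$. For $F$ large, a small neighborhood of this orbit is a trap for $\E|U|^{2m}+F\Psi$.

Apply Lemma \ref{comb} to $\cL_*$, avoiding the lines $\cL_k$. For large $N$, the product of the trap with $\cT_N$ is a trap for the same functional without the term $F\|\cdot\|_{\cL_*}$. Then remove the terms $F\|\cdot\|_{\cL_k}$ one by one in the same way, each time avoiding the spectrum already used. Two lines meet only at $k_0$, so the remaining terms are not affected. We obtain a torus, with spectrum $\cS$ say, and a trap for $\E|U|^{2m}$ whose elements lie within $\eps/2$ of the orbit of $f$.

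Take $\xi=0$ on $\Lambda_0$ and $V(k)=\max(t-|k|^2,0)$ for $k\notin\cS$, with $t$ large. Given a point of the torus and small free modes, the equations at the low sites outside $\cS$ have a solution of norm $O(1/t)$, by contraction. The reduced functional differs from $\frac1m\E|U|^{2m}$ by a constant and an error $O(1/t+\eta\sum a_\fs)$. So it has a local maximum in the trap. There the derivatives of $\cA$ in the phases vanish, and we choose $V$ on $\cS$ so that the derivatives in the moduli vanish too. After a symmetry this solution is close. We take $\cK=\cS\cup\{|k|^2<t\}$.
\end{proof}

\section{Removing the degeneracy}\label{S4}

\begin{prop}\label{nondeg}
If $(\Lambda,\cK)$ is solvable, then some configuration carries a close nondegenerate solution with twins and with $\supp V\subset\cK$.
\end{prop}

\begin{proof}
We use $m-1$ \emph{balancing} free modes with $a_\fs=2,\dots,m$, and $N$ \emph{ordinary} free modes with $a_\fs=1$. The number $N$ is fixed in Step 2, and $\eta$ is then taken small. Let $X$ be the corresponding solution.

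Let $Z_0$ be a finite set consisting of the balancing modes, the resonant sites of $\Lambda$ that are not low, and the low sites in a large ball containing $\cK$. We choose the ball so that $\cA''(X)$ is positive definite on fields supported on the other low sites. This choice depends only on $C_*$ and $\cK$. We replace the configuration by the subgroup generated by $\supp X$, which contains $\Lambda_0$ by chirality, and we intersect $Z_0$ with this subgroup. There are finitely many possibilities for $\cS=Z_0\cap\supp X$, independently of $N$ and $\eta$.

\smallskip\noindent\textbf{Step 1: invariant monomials.}
Consider monomials
\[
\fp=\prod_{i=1}^rX_{z_i}\overline{X_{z_i'}},\qquad z_i,z_i'\in Z_0,\quad\sum z_i=\sum z_i'.
\]
Take $\fp_0$, and one monomial for each element of a basis of the integer relations in $\cS$. For each $z\in Z_0\setminus\cS$, take also one monomial that contains $X_z$ once and otherwise only sites of $\cS$. Add to this list the products of its members with $\fp_0$.

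Suppose that a variation $Y$ annihilates $d|X_z|^2$ for $z\in\cS$, and $d\re\fp$ for every listed $\fp$. Since $\fp_0\notin\R$, it annihilates $d\fp_0$. Using the products with $\fp_0$, we see that it annihilates every $d\fp$. Hence $Y$ vanishes on $Z_0\setminus\cS$, and $Y_z=i\ell(z)X_z$ on $\cS$, where $\ell$ is real and respects all relations. So
\begin{equation}\label{trivial}
Y\text{ agrees on }Z_0\text{ with a symmetry direction.}
\end{equation}
The implication remains true if we multiply each listed monomial by $\prod_{z\in\cS}|X_z|^2$, which we do. Then $r\ge3$, and we can order the factors so that $z_r\ne z_1'$.

\smallskip\noindent\textbf{Step 2: rings.}
Given a listed monomial, take $2r$ ordinary modes $\ft_i,\ft_i'$. Let $\zeta_j$, $j\in\Z/3r\Z$, be the partial sums of the closed path with steps
\[
z_1-\ft_1,\dots,z_r-\ft_r,\quad\ft_1'-z_1',\dots,\ft_r'-z_r',\quad\ft_1-\ft_1',\dots,\ft_r-\ft_r'.
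\]
If $i\ne j$ are not adjacent, then $\zeta_i-\zeta_j$ is not a difference of two resonant sites. Indeed it involves at least three ordinary modes, unless it is, up to sign, a sum of two consecutive steps. Such a sum involves at least two ordinary modes, and it is not a difference of two of them because $z_r\neq z_1'$.

Take further ordinary modes $\fs_j,\fs_j',\fs_j''$ and a new generator $\beta$ of charge $m-3$. The associated \emph{ring} consists of the sites
\[
b_j=\zeta_j+\mathsf B_j-\beta,\qquad\mathsf B_j=\fs_j+\fs_j'+(m-4)\fs_j''.
\]
We can realize these as the only new resonant sites, with $Q(b_j)=\delta_j$. To do so we introduce $\ft_i,\ft_i',\fs_j''$ and $\beta$ by Lemma \ref{ops}(a),(b), and then $\fs_j,\fs_j'$ by Lemma \ref{ops}(c) at $x=\beta-\zeta_j-(m-4)\fs_j''$. The modes $\fs_j,\fs'_j$ are still independent generators with $Q=0$, so $X$ remains a solution. The integers $\delta_j$ are arbitrary, apart from parities that depend only on the monomial.

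A \emph{batch} consists of $3r$ copies of a ring, with the same $(\delta_j)$, but with disjoint sets of ordinary modes and different $\beta$. We use $2|Z_0|+1$ batches for each listed monomial, and we keep two more ordinary modes as twins. We fix $N$ large enough for this, whatever $\cS$ is. We also allow up to two additional free modes, absent from $X$, which we regard as rings with one site. Let $l$ be the total number of rings.

We now expand $\cA$ in the coefficients $\psi_b$ carried by each ring $b$. Every term contains $\psi_b$ and $\overline{\psi_b}$ equally often. For $i\ne j$, the frequency $\mathsf B_i-\mathsf B_j$ uses up $2m-4$ factors of $X$ or $\overline X$. It follows that
\begin{equation}\label{ringexp}
\cA=\cA(X)+\sum_b\big\langle(\mathcal H_b(X)+\mathsf w(X)+\xi_b)\psi_b,\psi_b\big\rangle
+\frac c2\Big(2\big(\sum_b|\psi_b|^2\big)^2-\sum_b\|\psi_b\|_{\ell^4}^4\Big)+O(|\psi|^6).
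\end{equation}
Here $\mathsf w=m\E|X|^{2m-2}$, the number $\xi_b=\xi(\beta)$ is a free parameter, and $c=\frac2m\binom m2^2\E|X|^{2m-4}$ is bounded below.

The Hermitian matrix $\mathcal H_b$ is cyclic tridiagonal, with diagonal $\delta_j-\xi(\zeta_j+\mathsf B_j)$. Each link, that is, each entry $(j+1,j)$, is a positive multiple of a monomial. This monomial is a product of ordinary coefficients and their conjugates, multiplied by $X_{z_i}$, by $\overline{X_{z_i'}}$ or by $1$, according to the three groups of steps. The product of all the links is a positive multiple of $\fp$ times a monomial in the ordinary $I_\fs$. For a ring with one site, $\mathcal H_b=0$.

We require the differences $|\delta_i-\delta_j|$ to exceed a large number $L$. Then the eigenvalues of $\mathcal H_b$ are simple. In the $j$-th ring of a batch we select the $j$-th eigenvalue $\sigma_b(X)$, with unit eigenvector $\chi_b$, and we put $\theta_b=\|\chi_b\|_{\ell^4}^4\le1$. For a ring with one site, $\sigma_b=0$ and $\theta_b=1$. As $L\to\infty$ we have $d\sigma_b\to0$ and $\theta_b\to1$.

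Call a variation $Y$ \emph{even} if $dI_\fs(Y)$ is the same for all ordinary modes. The trace of $\mathcal H_b$ does not depend on $X$, so
\begin{equation}\label{trace}
\sum_bd\sigma_b(Y)=0\qquad\text{for even }Y.
\end{equation}
On even variations, $d\sigma_b$ depends on only $2|Z_0|+1$ real coordinates. For each monomial we can thus choose the $(\delta_j)$ of its batches so that the forms $d\sigma_b$ span the same space as the forms given by all admissible $(\delta_j)$.

Suppose that $Y$ is even and annihilates every $d\sigma_b$. Then $\det\mathcal H_b$ is stationary along $Y$ for a Zariski dense set of diagonals, hence for all diagonals. So all principal minors of the off-diagonal part are stationary. The minors of order two are the squared moduli of the links, up to sign. The third group of links gives $dI_\fs(Y)=0$ for the ordinary modes, and the first group then gives $d|X_z|^2(Y)=0$ on $\cS$. The full determinant is a polynomial in these squared moduli, plus or minus twice the real part of the product of the links. This gives $d\re\fp(Y)=0$. By \eqref{trivial},
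\begin{equation}\label{detect}
\text{modulo symmetries, such a }Y\text{ is supported on the low sites outside }Z_0.
\end{equation}

\smallskip\noindent\textbf{Step 3: the Hessian.}
Write $\psi_b=\sqrt{I_b}\,\chi_b$, where $\chi_b$ now varies in projective space. Then $\cA$ is polynomial in the $I_b$, and $\nabla_{\chi_b}\cA$ is divisible by $I_b$. Choose $\xi_b=-\mathsf w-\sigma_b$. The system
\begin{equation}\label{system}
\nabla_X\cA=0,\qquad\partial_{I_b}\cA=0,\qquad I_b^{-1}\nabla_{\chi_b}\cA=0
\end{equation}
then holds at $I_b=0$ with the selected eigenvectors. Its Jacobian there is block triangular. The blocks in the $\chi_b$ are invertible because the eigenvalues are simple. By \eqref{ringexp}, the remaining block is the quadratic form
\[
\cA''(Y,Y)+2\sum_b\iota_b\,d(\mathsf w+\sigma_b)(Y)+2c\iota^2-c\sum_b\theta_b\iota_b^2,\qquad\iota=\sum_b\iota_b .
\]
We claim that, modulo symmetries, this form is nondegenerate, and so is its restriction to $2\re\langle X,Y\rangle+\iota=0$. The argument is the same in both cases.

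Treat $\iota$ as an independent variable, add $2y(\sum\iota_b-\iota)$ with a new variable $y$, and eliminate the $\iota_b$. The dimension of the kernel does not change, and the form becomes
\[
\cQ_0+\sum_b\frac{(y+d\sigma_b)^2}{c\theta_b}=\cQ_l+\frac{2y}c\sum_bd\sigma_b+\mathcal P,
\]
where
\begin{gather*}
\cQ_l=\cA''+2\iota(d\mathsf w-y)+2c\iota^2+\frac lcy^2,\\
c\,\mathcal P=\sum_b(d\sigma_b)^2+\sum_b(\theta_b^{-1}-1)(y+d\sigma_b)^2\ge0 .
\end{gather*}
Vectors in the kernels of $\cQ_l$ and $\cQ_{l'}$ satisfy $(l-l')yy'=0$. So $y$ vanishes on $\mathcal N=\ker\cQ_l$ for all but at most one $l$. We choose the number of rings with one site so as to avoid this value in both cases.

On $\mathcal N$, the equation in $y$ gives $\iota=0$. Hence $\cA''(Y,Y)=0$, and $\cA''(Y,Y')=0$ for all $Y'\perp X$. Take $Y'=\partial_{I_\fs}-\partial_{I_{\fs'}}$ with $\fs,\fs'$ ordinary. In \eqref{twins} we have $G=-c+o(1)$ as $\eta\to0$, so $Y$ is even. By \eqref{trace}, both factors of $y\sum d\sigma_b$ vanish on $\mathcal N$. By \eqref{detect} and the choice of $Z_0$, the form $\mathcal P$ is positive definite on $\mathcal N$.

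The form $\cQ_l$ does not depend on $L$. So for $L$ large, $\cQ_l+\frac{2y}c\sum d\sigma_b$ has kernel $\mathcal N$ and a spectral gap larger than $\|\mathcal P\|$. After adding $\mathcal P$, the form is positive definite on the nonnegative spectral subspace and negative definite on the negative one. This proves the claim.

\smallskip\noindent\textbf{Step 4: exciting the rings.}
By Step 3, the solution of \eqref{system} continues smoothly in $\xi$. We look for a direction $\dot\xi$ along which $\dot I_b=1$ for all $b$.

The gradient of $\frac1m\E|X|^{2m}$ with respect to $U$ is a symmetric polynomial of degree at most $m-1$ in the $I_\fs$ of the added free modes. So it is a polynomial in the power sums $P_j=\sum I_\fs^j$, $1\le j\le m-1$. Its derivative in $P_1$ is $\nabla_U\mathsf w$, as one sees by adding one more free mode with $I_\fs=0$. By Vandermonde's determinant, we can vary the balancing modes so that $\dot P_1=-l$ and $\dot P_2=\dots=\dot P_{m-1}=0$.

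Keep the rest of $X$ fixed and put $\dot I_b=1$. By \eqref{trace}, the linearization of $\nabla_U\cA=0$ holds with $\dot\xi=0$ on $\Lambda$. The other linearized equations in \eqref{system} are satisfied by choosing $\dot\xi(\fs)$, $\dot\xi_b$ and $\dot\chi_b$, in this order.

Moving $\xi$ slightly in this direction gives a close solution with all $I_b>0$. Its support generates the configuration, and by continuity it is nondegenerate. The two unused ordinary modes keep equal moduli, by symmetry and local uniqueness.
\end{proof}

\section{Removing the Fourier multiplier}\label{S5}

For a positive integer $R$, let $\mathcal V_R$ be the space of functions $v=\sum_{|\gamma|=R}v_\gamma e^{i\gamma\cdot y}$ on $\T^3$, and let $P$ be its complex dimension. Put $\sm_j(v)=\E|v|^{2j}$. If $R$ is a product of distinct primes $\ell\equiv3\pmod4$, Hurwitz's formula \cite{Olds} gives $P=6R\prod_{\ell\mid R}(1+2/\ell)$. We let $R\to\infty$ along a sequence on which
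\begin{equation}\label{hurwitz}
P/R\to\infty .
\end{equation}
Fix $h>0$. For $H>0$ set $B=hH/m$ and
\[
\mathcal F=\frac{\sm_m}m+h\,\sm_{m-1},\qquad\varrho=\max_{0\ne v\in\mathcal V_R}\frac{\mathcal F(v)-B}{\sm_1(v)^m},\qquad\Phi=B+\varrho\,\sm_1^m-\mathcal F\ge0 .
\]
The maximum is attained. Indeed the quotient tends to $-\infty$ at $0$, and its upper limit at infinity is $\max\sm_m/(m\sm_1^m)$. This value is exceeded at large multiples of a function realizing it. In particular
\begin{equation}\label{restr}
\sm_m\le m\varrho\,\sm_1^m\quad\text{on }\mathcal V_R.
\end{equation}
Let $v^*$ be a maximizer, $I=\sm_1(v^*)$ and $\Gamma=\varrho I^m$. For $C_2>0$ consider the compact set
\[
\mathcal C=\{v\in\mathcal V_R:\sm_1(v)=I,\ \Phi(v)\le C_2\}.
\]

\begin{lem}\label{core}
As $H\to\infty$, we have $\sm_{m-1}/H\to1$ on $\mathcal C$, uniformly in $R$. For $H$ large and fixed, as $R\to\infty$, we have $I\to0$, $\Gamma\to\infty$, and uniformly on $\mathcal C$,
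\[
\|v\|_{L^r}\to0\quad(r<p-1),\qquad\big|\E(v^m\bar v^{m-2})\big|-\sm_{m-1}(v)\to0 .
\]
\end{lem}

\begin{proof}
Let $v\in\mathcal C$, $x=\sm_{m-1}/H$ and $a=(\Gamma-\sm_m/m)/B$. Then
\[
\Phi(\sqrt t\,v)=B(1+at^m-mxt^{m-1}).
\]
This is nonnegative for all $t>0$, so $a\ge(m-1)x^{m/(m-1)}$. At $t=1$ we get
\[
1-mx+(m-1)x^{m/(m-1)}\le1-mx+a\le C_2/B .
\]
The left side is strictly convex in $x$, with minimum $0$ at $x=1$. Hence $x\to1$ and $a=O(1)$.

Now fix $H$. The function $\sum_{|\gamma|=R}e^{i\gamma\cdot y}$ is at least $P/2$ for $|y|\le1/R$, so \eqref{restr} gives $\varrho\ge cP^mR^{-3}$. On $\mathcal C$ we have $|v|^2\le PI$, and so
\[
c(PI)^mR^{-3}\le\Gamma=\sm_m/m+O(1)\le C(PI+1).
\]
Since $m\ge4$, this yields $PI\le CR$, and $I\to0$ by \eqref{hurwitz}. By interpolation between $L^2$ and $L^{p-1}$, $\|v\|_{L^r}\to0$. H\"older's inequality $\sm_{m-1}^{m-1}\le\sm_1\sm_m^{m-2}$ gives $\Gamma\to\infty$.

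After multiplying $v$ by a phase, write $v=v_1+iv_2$ with $v_1,v_2\in\mathcal V_R$ real and orthogonal, $\sm_1(v_2)=\vartheta I$ and $\vartheta\le\frac12$. With $c_m^{-1}=\E_\varphi\cos^{2m}\varphi$, we have $|v|^{2m}=c_m\E_\varphi(v_1\cos\varphi+v_2\sin\varphi)^{2m}$. So \eqref{restr} and strict convexity in $\vartheta$ give
\[
m\Gamma-O(1)=\sm_m(v)\le m\Gamma c_m\E_\varphi\big((1-\vartheta)\cos^2\varphi+\vartheta\sin^2\varphi\big)^m\le m\Gamma(1-c\vartheta).
\]
Thus $\vartheta=O(1/\Gamma)$, and $\sm_m(v_2)\le m\Gamma\vartheta^m\to0$. The last assertion follows because $\sm_{m-1}(v)$ is bounded.
\end{proof}

\begin{prop}\label{remove}
Suppose that $\Lambda$ carries a close nondegenerate solution $U^0$ with frequency $\xi$ and multiplier $V$, and that $V(k)\ne0$. Then $(\Lambda',\supp V\setminus\{k\})$ is solvable for some configuration $\Lambda'$.
\end{prop}

\begin{proof}
Let $M_0=\E|U^0|^2$ and $h=mM_0$. Obtain $\Lambda'$ from Lemma \ref{ops}(d) at $k$. Its fields have the form $U+e_{\mathsf c}v+H^{-1}w\,e_{2\mathsf c-k}$, with $v\in\mathcal V_R$ and $w\in\mathbb C$. We delete the value $V(k)$ from the multiplier. We extend $\xi$ by $0$ on $\Z^3$ and by $\xi(\mathsf c)=|k|^2+\alpha$. We choose $\alpha$ and $\delta\equiv1\pmod 4$ so that
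\[
(Q-\xi)(2\mathsf c-k)=2\delta-2\alpha-|k|^2+\xi(k)=-\frac{(m-1)^2H^2}{V(k)},\qquad\Big|\alpha-\frac{m\Gamma}I\Big|\le4 .
\]
For $R$ large, $\delta$ is positive.

We look for a critical point of $\cA$ under the constraint $\E|U|^2+H^{-2}|w|^2+\sm_1=M_0$. The Lagrange multiplier only changes $\xi$ by a multiple of the charge. Expand $\cA$ in powers of $v$. Terms of odd degree vanish, and on the constraint set
\[
\cA=\mathcal F(v)-\alpha\sm_1-m\,\sm_1\sm_{m-1}+\mathcal B,
\]
where
\[
\mathcal B=\cA_{\rm old}(U)-V(k)|U_k|^2-\frac{(m-1)^2}{V(k)}|w|^2+2(m-1)\re(\bar\pi U_kw)+\mathcal B'.
\]
Here $\cA_{\rm old}$ is the functional of $U^0$, and $\pi=H^{-1}\E(v^m\bar v^{m-2})$. The remainder $\mathcal B'$ is a fixed polynomial in $U$, $w$, $1/H$ and the moments $\E(v^a\bar v^b)$ with $0<a+b\le2m-4$. It vanishes when $1/H$ and these moments vanish.

Regard $\pi$, $1/H$ and these moments as parameters. When $|\pi|=1$ and the other parameters vanish, $w$ has the critical value $V(k)\pi\overline{U_k}/(m-1)$. Eliminating it leaves $\cA_{\rm old}$ on the sphere $\E|U|^2=M_0$. By nondegeneracy, there is a fixed compact neighborhood of this circle of parameters on which $\mathcal B$ has a smooth family of constrained critical points $(U,w)$ continuing $U^0$. Let $\mathcal G$ be the critical value, and put $C_1=\max|\mathcal G|$ and $C_2=2C_1+2$. It remains to find a critical point of
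\[
\mathcal J(v)=\mathcal F-\alpha\sm_1-m\,\sm_1\sm_{m-1}+\mathcal G .
\]

Take $H$ large, and then $R$ large. By Lemma \ref{core}, $\mathcal J(\sqrt t\,v)$ is defined for $v\in\mathcal C$ and for $t$ in a fixed interval around $1$. There
\[
\mathcal J(\sqrt t\,v)=B+\Gamma(t^m-mt)-\Phi(\sqrt t\,v)+\mathcal G(\sqrt t\,v)+o(1).
\]
The last three terms are bounded in $C^2$ with respect to $t$, uniformly in $R$ and $v$. Since $\Gamma\to\infty$, there is a unique minimum in $t$. It is nondegenerate and lies at $t=1+o(1)$, and its value is
\[
B-(m-1)\Gamma-\Phi(v)+\mathcal G(v)+o(1).
\]
Maximize this value over $\mathcal C$. Comparison with $v^*$, where $\Phi=0$, shows that the maximum is attained where $\Phi<C_2$. Such a point is interior to $\mathcal C$ in the sphere $\sm_1=I$, so we obtain a critical point of $\mathcal J$. (This is Nehari's minimax \cite{Ne}.)

The corresponding solution is close, since $U-U^0$, $w/H$ and $\|v\|_{L^q}$ are as small as we wish. Finally, with $H$ and $R$ fixed, adding free modes of size $\eta a_\fs$ perturbs $\cA$ by a term that respects the symmetries and tends to zero locally in every $C^j$ norm. The implicit function argument and the minimax both survive, with bounds independent of these modes.
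\end{proof}

\begin{proof}[Proof of Theorem \ref{design}]
Propositions \ref{lock} and \ref{nondeg} give a close nondegenerate solution with twins and with a finitely supported multiplier. Applying Proposition \ref{remove} and then Proposition \ref{nondeg} gives another one whose multiplier has strictly smaller support. We repeat until $V=0$.
\end{proof}

\section{Estimates for the linearized operators}\label{S6}

\subsection{Specializing the indeterminates}
Fix a solution $(U^*,\xi^*)$ given by Theorem \ref{design}. Number the indeterminates that occur, and replace the $i$-th one by $(q_0\lambda)^{g^i}$. Here $q_0$ clears denominators, and $g$ exceeds the degrees of all the $\kappa(z)$ and $Q(z)$. Those of these polynomials that were nonzero, or nonconstant, remain so.

Taking the low site $0$ as origin, we identify the sites with $\Z^n$. We use the maximum norm on $\Z^n$, with balls $\BB(x,r)$ and $\BB_r=\BB(0,r)$. Then $\kappa(h)=Kh$ and $Q(h)=|Kh|^2-\tau\cdot h$, where $K$ and $\tau$ have entries in $\Z[\lambda]$, and $Kh\not\equiv0$ for $h\ne0$. We write $\xi(h)=\nu+\bar\omega\cdot h$ and $\omega=\tau+\bar\omega$, with $\xi$ near $\xi^*$.

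From now on $\lambda$ is a large integer, and constants do not depend on it. Let $\lambda_*\geq\lambda$ be a fixed power of $\lambda$ with $|Kh|+|\omega\cdot h|\le\lambda_*|h|$. We shall often use the following fact.
\begin{equation}\label{poly}
\text{A nonconstant }g\in\Z[t]\text{ with coefficients bounded by }\sqrt\lambda\text{ has }|g(\lambda)|\ge\lambda/2.
\end{equation}

\subsection{Regular sites}
We consider operators $L=D+W$ on sequences $u:\Z^n\to\mathbb C^2$, with $D$ real and diagonal and $W$ Hermitian. Let $|W|_a$ be the supremum of the row and column sums of $|W(x,y)|e^{a\sqrt{|x-y|}}$. We assume $|W|_1\le C_0+1$, and $r_0$ denotes a large constant depending on $C_0$ and $n$. Put
\[
\sigma_r(L)=\min\{\|Lu\|_{\ell^2}:\|u\|_{\ell^2}=1,\ \supp u\subset\BB_r\}.
\]
This is at least the smallest modulus of an eigenvalue of the restriction $1_{\BB_r}L1_{\BB_r}$.

\begin{defi}
A site $x$ is \emph{$r$-regular} for $L$ if, for all finitely supported $u$,
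\[
|u(x)|\le e^{r^{1/3}}\max_{\BB(x,r)}|Lu|+\tfrac14\|u\|_\infty .
\]
It is \emph{weakly} $r$-regular if this holds with $\frac13$ in place of $\frac14$.
\end{defi}

Both properties persist when $r$ increases. A regular site stays weakly regular under perturbations of $L$ with row sums at most $e^{-r^{1/3}}/12$.

\begin{lem}\label{weight}
Let $1\le a\le2$, $|W|_a\le C_0+1$ and $r\ge r_0$. Suppose that all sites of a set $G$ are weakly $r$-regular, and let $\varphi(x)=\exp(-a\sqrt{|x-x_0|+r^4})$. Then for finitely supported $u$,
\[
\|\varphi u\|_\infty\le4e^{r^{1/3}}\|\varphi Lu\|_\infty+\sup_{G^c}|\varphi u| .
\]
\end{lem}

\begin{proof}
For $x\in G$, apply the definition to $u1_{\BB(x,2r)}$. With $t=|x-y|$, we have $\varphi(x)/\varphi(y)\le\exp(a(\sqrt{t+r^4}-r^2))$. This is at most $e^{2/r}$ for $t\le2r$. For $t>2r$ we have $\sqrt{t-r}-(\sqrt{t+r^4}-r^2)\ge\sqrt r-1$. Hence
\[
|\varphi u(x)|\le2e^{r^{1/3}}\|\varphi Lu\|_\infty+\big(\tfrac13e^{2/r}+Ce^{r^{1/3}-\sqrt r}\big)\|\varphi u\|_\infty .
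\]
The last coefficient is at most $\frac12$, and the lemma follows.
\end{proof}

\begin{lem}\label{shield}
Let $r_1\ge r_0$, $B\ge r_1^5$, $r\le e^{B^{1/4}}$ and $0\in\Omega\subset\BB_{r-3B}$. Suppose that every site within distance $2B$ of both $\Omega$ and $\Omega^c$ is weakly $r_1$-regular, and that $\sigma_r(L)\ge e^{-B^{1/4}}$. Then $0$ is $r$-regular.
\end{lem}

\begin{proof}
Let $x$ be within distance $B$ of both $\Omega$ and $\Omega^c$. Apply Lemma \ref{weight} to $u1_{\BB(x,2B)}$, with $a=1$, $x_0=x$ and $G=\BB(x,B)$. This gives
\[
|u(x)|\le4e^{r_1^{1/3}}\max_{\BB_r}|Lu|+e^{-\sqrt B/2}\|u\|_\infty .
\]
Next, $L(1_\Omega u)=1_\Omega Lu+[W,1_\Omega]u$. Up to an error $C|\Omega|e^{-\sqrt B}\|u\|_\infty$ in $\ell^1$, the commutator involves only such values $u(x)$. Therefore
\[
|u(0)|\le\sigma_r^{-1}\|L(1_\Omega u)\|_{\ell^2}\le e^{CB^{1/4}}\big(\max_{\BB_r}|Lu|+e^{-\sqrt B/2}\|u\|_\infty\big).
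\]
This suffices, since $r\ge3B$.
\end{proof}

The next lemma is a form of the matrix Cartan estimate of \cite[Chapter 14]{B05}.

\begin{lem}\label{cartan}
Let $\sA(\theta)$ be a square matrix, holomorphic for $|\theta-\theta_0|\le4\rho$, and let $s,\mathsf b\ge2$. Split its indices into at most $\mathsf b$ bad ones and the remaining good ones. Suppose that the blocks $\sA_{bb},\sA_{bg},\sA_{gb},\sA_{gg}^{-1}$ have norm at most $e^s$ on this disc, and that $\|\sA^{-1}\|\le e^s$ at some point with $|\theta-\theta_0|\le\rho$. Then $\|\sA^{-1}\|\le e^{C\mathsf bs^2}$ for $|\theta-\theta_0|\le\rho$, outside $C\mathsf bs$ discs of radius $\rho e^{-2s}$.
\end{lem}

\begin{proof}
Let $g$ be the determinant of the Schur complement $\sA_{bb}-\sA_{bg}\sA_{gg}^{-1}\sA_{gb}$, whose inverse is a block of $\sA^{-1}$. Then $|g|\le e^{4\mathsf bs}$ on the disc, and $|g|\ge e^{-\mathsf bs}$ at the given point. By Jensen's formula, $g$ has at most $C\mathsf bs$ zeros $\theta_j$ with $|\theta_j-\theta_0|\le2\rho$. By Harnack's inequality, $|g|\ge e^{-C\mathsf bs}\prod(|\theta-\theta_j|/\rho)$ for $|\theta-\theta_0|\le\rho$. Finally, Cramer's rule gives $\|\sA^{-1}\|\le e^{C\mathsf bs}/|g|$.
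\end{proof}

We also use the separation lemma \cite[Lemma 19.10]{B05}, in the following form.

\begin{lem}\label{sep}
There is $C_d$ such that the following holds for large $B$. If $k_0,\dots,k_l\in\Z^d$ satisfy $|k_{i+1}-k_i|+\big||k_{i+1}|^2-|k_i|^2\big|\le B$ for all $i$, then $|k_l-k_0|\le B^{C_d}$.
\end{lem}

\subsection{A large deviation estimate}
Let $\cW$ be a Hermitian convolution operator with $|\cW|_1\le C_0$. For $k\in\Z^d$ and $\theta\in\R$, let $L_{k,\theta}=D+\cW$, where the two diagonal entries of $D$ at $x$ are
\[
D_\pm(x)=|k_x|^2\mp\theta_x,\qquad k_x=k+Kx,\quad\theta_x=\theta+\omega\cdot x .
\]
The site $x$ is regular for $L_{k,\theta}$ if and only if $0$ is regular for $L_{k_x,\theta_x}$.

Put $T=100(C_0+2)$. We allow perturbations $\cE(\theta)$ that are holomorphic for $|\theta-\theta_0|\le T/10$, Hermitian for real $\theta$, and satisfy $|\cE|_1\le1$. Two facts hold with or without such a perturbation, for real $\theta$ within $1$ of $\theta_0$.
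\begin{itemize}
\item[(F1)] A site with $\min_\pm|D_\pm(x)|\ge T/2$ is $r$-regular for every $r$.
\item[(F2)] If $|\theta|\ge2\lambda_*r-1$, each ordered eigenvalue of the restriction to $\BB_r$ moves with speed at least $\frac12$ as $\theta$ increases, in the direction $-\operatorname{sgn}\theta$, as long as it lies in $[-1,1]$.
\end{itemize}
The first is immediate. For the second, let $\theta>0$, say. Then $D_-\ge T$ on $\BB_r$. A unit eigenvector $\psi$ with eigenvalue in $[-1,1]$ thus has $\|\psi_-\|\le1/100$. The derivative of the eigenvalue is $-\|\psi_+\|^2+\|\psi_-\|^2+\langle\cE'\psi,\psi\rangle\le-\frac12$.

For an integer $s$ put $r(s)=s^A$ and $s_1=\lceil\log^2s\rceil$, where the integer $A$ is fixed below. Call $(k,\theta)$ \emph{$s$-resonant} if $|\theta|\ge2\lambda_*r(s)$ and the restriction of $L_{k,\theta}$ to $\BB_{r(s)}$ has an eigenvalue of modulus at most $e^{-s}$. We use two conditions on $(\omega,\cW)$.
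\begin{itemize}
\item[(D)] $|\omega\cdot h|\ge\lambda^{-1}|h|^{-n-1}$ for all $h\ne0$.
\item[(M$_s$)] If $|k|,|\theta|\le r(s)^2$ and $s\le|h|\le2r(s)$, then $(k,\theta)$ and $(k_h,\theta_h)$ are not both $s_1$-resonant.
\end{itemize}

\begin{prop}\label{LDT}
There are $c_0>0$, $A$ and $s_0$ such that the following holds for large $\lambda$. Let $s\ge s_0$ and $r=r(s)$. Assume {\rm(D)}, and {\rm(M$_{s'}$)} for $\lambda^{c_0}<s'\le s$. Then for all $k$ and $\theta_0$:
\begin{enumerate}
\item[(a)] If $\sigma_r(L_{k,\theta_0})\ge e^{-s}$, then $0$ is $r$-regular for $L_{k,\theta_0}$.
\item[(b)] If $|\cE|_1\le e^{-s^{1/4}}$, then $0$ is $r$-regular for $L_{k,\theta}+\cE(\theta)$ for all $\theta\in[\theta_0-1,\theta_0+1]$ outside $r^{n+1}$ intervals of total length at most $e^{-s}$.
\end{enumerate}
\end{prop}

By (F1), only the $\theta$ within $T$ of $\pm|k|^2$ matter. So when $\cE=0$, the exceptional set on the whole line is covered by $Cr^{n+1}$ intervals of total length $Ce^{-s}$.

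\begin{proof}
\textbf{The first scales: $s\le\lambda^{c_0}$.}
Let $V_\pm=\{h:|D_\pm(h)|\le T\}$, computed at $\theta_0$. Put $\rho_i=s^{J^i}$ for $0\le i\le2n+3$, where $J=(n+3)(4n+13)$. We choose $c_0$ so that $\rho_{2n+3}^{n+5}\le\sqrt\lambda$. We claim that
\begin{equation}\label{gap}
\text{if }h\in V_\pm\cap\BB_{\rho_{i+1}}\text{ lies in the affine span of }V_\pm\cap\BB_{\rho_i},\text{ then }|h|\le\rho_i^{n+3}.
\end{equation}
We may assume $|h|\ge\rho_i$. By Cramer's rule, $ch=\sum c_jh_j$ with at most $n+1$ points $h_j\in V_\pm\cap\BB_{\rho_i}$ and with integers $|c_j|\le C\rho_i^n|h|$, $c=\sum c_j\ge1$. Consider the integer polynomial
\[
g(t)=c|K(t)h|^2-\sum c_j|K(t)h_j|^2 .
\]
Its coefficients are bounded by $\sqrt\lambda$. Since $D_\pm(x)-|Kx|^2$ is affine in $x$,
\[
g(\lambda)=cD_\pm(h)-\sum c_jD_\pm(h_j)=O(\rho_i^n|h|).
\]
So $g$ is constant, by \eqref{poly}. Let $\mathsf P(x)$ be the average of $|K(t)x|^2$ over $t=0,1,\dots,\deg K$. This is a nonnegative rational quadratic form with no nonzero integer zero, so it is positive definite. Averaging $g$ gives
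\[
c\,\mathsf P(h)=g(\lambda)+\sum c_j\mathsf P(h_j)\le C\rho_i^{n+2}|h|,
\]
which proves \eqref{gap}.

The dimensions of the two affine spans can increase at most $2n+2$ times in total. So for some $i\le2n+2$, neither $V_+$ nor $V_-$ has a point with $\rho_i^{n+3}<|h|\le\rho_{i+1}$. Put $B=\rho_i^{(n+3)(4n+12)}$. By (F1), Lemma \ref{shield} applies with $\Omega=\BB_{3B}$ at the scale $7B\le\rho_{i+1}$. We take $A$ so large that $\rho_{2n+3}\le r$. Since $\sigma_r$ decreases with $r$, (a) follows.

For (b), apply Lemma \ref{cartan} with $\rho=C_0+2$ to the restriction of $L_{k,\theta}+\cE(\theta)$ to $\BB_{7B}$. The bad indices are the $(h,\pm)$ with $h\in V_\pm$, so $\mathsf b\le C\rho_i^{n(n+3)}$. At $\theta=\theta_0+\sqrt{-1}\,\rho$ the diagonal entries of $D$ have modulus at least $C_0+2$, so the inverse has norm at most $1$. As $C\mathsf bs^2\le B^{1/4}$, Lemma \ref{shield} gives (b).

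\smallskip\noindent\textbf{The induction: $s>\lambda^{c_0}$.}
Now $\lambda_*\le s^C$. We use the proposition at the levels $s_1$ and $s_2=r(s_1)$. Put $r_1=r(s_1)$ and $r_2=r(s_2)$. These are bounded by powers of $\log s$, hence by $s$. Put $B=s^{A_0}$. The exponents $C$ below depend neither on $A_0$ nor on $A$. We choose $A_0$ large, and then $A$ much larger.

For a given real $\theta$, call $x\in\BB_r$ \emph{bad} if it is not $r_1$-regular for $L_{k,\theta}$. The other sites are weakly $r_1$-regular for $L_{k,\theta}+\cE(\theta)$. By (D), the numbers $\theta_x$, $x\in\BB_r$, are more than $Ce^{-s_1}$ apart. So (b) at level $s_1$ shows that
\begin{equation}\label{fiber}
\text{at most }Cr_1^{n+1}\le s\text{ bad sites share the same }k_x .
\end{equation}
By (F1), bad sites satisfy $\big||k_x|^2-|\theta_x|\big|\le T$. By Lemma \ref{sep} and \eqref{fiber}, a chain of distinct bad sites with steps at most $6B$ has at most $B^C$ elements. Consider the set formed by $0$ and the bad sites joined to $0$ by such a chain, and let $\Omega$ be its $3B$-neighborhood. For $A$ large, Lemma \ref{shield} applies and gives
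\begin{equation}\label{crit}
\sigma_r(L_{k,\theta}+\cE(\theta))\ge e^{-B^{1/4}}\quad\Longrightarrow\quad0\text{ is }r\text{-regular for }L_{k,\theta}+\cE(\theta).
\end{equation}
This proves (a). If $|\theta_0|\ge2\lambda_*r$, it also proves (b). Indeed, by (F2), each eigenvalue is within $e^{-2s}$ of zero only on an interval of length at most $4e^{-2s}$.

Suppose then that $|\theta_0|<2\lambda_*r$. By (F1) we may assume $|k|^2\le3\lambda_*r$, so that $|k_x|,|\theta_x|\le r^2$ on $\BB_r$. For each real $\theta$ near $\theta_0$ there are at most $s^C$ bad sites. Indeed, those with $|\theta_x|<2\lambda_*r_1$ have $|k_x|\le s^C$, and \eqref{fiber} applies. For the others, $(k_x,\theta_x)$ is $s_1$-resonant by (a), so by (M$_s$) they lie within distance $s$ of each other.

Let $\sA(\theta)$ be the restriction of $(L_{k,\theta}+\cE(\theta))^2$ to $\BB_r$. For real $\theta$ we have $\|\sA^{-1}\|=\sigma_r^{-2}$. Let $\Theta$ be the set of real $\theta$ for which some site of $\BB_r$ is not $r_2$-regular for $L_{k,\theta}$. By (b) at level $s_2$, it is covered by $Cr^nr_2^{n+1}$ intervals of total length $Cr^ne^{-r_1}<\rho:=e^{-\sqrt{r_1}}$. Outside $\Theta$, weak regularity gives $\|\sA^{-1}\|\le Cr^ne^{2r_2^{1/3}}\le e^s$.

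In each of these intervals that meets $[\theta_0-1,\theta_0+1]$, pick a point $\theta_1$, and split the indices according to the bad sites at $\theta_1$. Weak regularity gives $\|\sA_{gg}(\theta_1)^{-1}\|\le Cr^ne^{2r_1^{1/3}}$. Since $\|\sA\|+\|\sA'\|\le r^C$, twice this bound holds for complex $|\theta-\theta_1|\le4\rho$. The disc $|\theta-\theta_1|\le\rho$ contains the interval, and also a real point outside $\Theta$. So Lemma \ref{cartan} applies with $\mathsf b=s^C$.

Altogether, $\|\sA^{-1}\|\le e^{s^C}\le e^{B^{1/4}}$ outside $r^ns^C\le r^{n+1}$ intervals of length at most $e^{-2s}$. Now (b) follows from \eqref{crit}.
\end{proof}

\begin{lem}\label{melnikov}
Let $\cW$ depend on $\xi$ in a Lipschitz way, with bounded constant, on a bounded Borel set of frequencies. Let $s>\lambda^{c_0}$. Then {\rm(M$_s$)} holds outside a set of $\xi$ of measure at most $s^{-2}$, even if the threshold $e^{-s_1}$ in the definition of resonance is doubled.
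\end{lem}

\begin{proof}
Fix $k$, $h$, the signs of $\theta$ and $\theta_h$, and the ranks of the two eigenvalues. There are at most $r(s)^C$ choices. The eigenvalues are $Cr_1$-Lipschitz in $\xi$, where $r_1=r(s_1)$. Suppose that the double resonance occurs at $(\xi,\theta)$ and at $(\xi',\theta')$, with $|\xi-\xi'|\le c/r_1$. Applying (F2) to both eigenvalues and subtracting, we get
\[
|(\omega-\omega')\cdot h|\le C(e^{-s_1}+r_1|\xi-\xi'|).
\]
If $\xi-\xi'$ is parallel to $(0,h)$, this forces $|\xi-\xi'|\le e^{-s_1}$, because $|h|\ge s\gg r_1$. By Fubini's theorem, the total measure is at most $r(s)^Ce^{-s_1}\le s^{-2}$.
\end{proof}

\section{Construction of the quasi-periodic solutions}\label{S7}

For sequences on $\Z^n$ we use the algebra norms $\|U\|_{(a)}=\sum|U_h|e^{a\sqrt{|h|}}$. We identify $U$ with the function on $\T^n$ that has these Fourier coefficients. The function $e^{-i\nu t}\sum U_he^{i(Kh\cdot x-\omega\cdot h\,t)}$ solves \eqref{NLS} if
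\[
F(U)_h:=(|Kh|^2-\nu-\omega\cdot h)U_h+(|U|^{p-1}U)_h=0\qquad(h\in\Z^n).
\]
The restriction of this system to $Z$ is the resonant equation. By nondegeneracy, $U^*$ belongs to an analytic family $U^\infty(\xi)$ of its solutions, unique up to symmetries.

\begin{thm}\label{KAM}
For every small ball around $\xi^*$ and every large $\lambda$, there are a compact subset $\cO$ of the ball, of positive measure, and solutions $U(\xi)$, $\xi\in\cO$, of $F(U)=0$. Condition {\rm(D)} holds on $\cO$. In the norm $\|\cdot\|_{(1)}$, the map $U-U^\infty$ and its Lipschitz constant on $\cO$ tend to zero as $\lambda\to\infty$.
\end{thm}

\begin{proof}
\textbf{Fixing the symmetries.}
Let $\cS$ be a finite subset of $\supp U^*$ that generates $\Lambda$. Let $\Pi$ be the real orthogonal projection onto the vectors $i\ell1_\cS U^*$, where $\ell$ runs over the real affine functions on $\Z^n$. For $U$ near $U^*$, no nonzero vector in the range of $\Pi$ is orthogonal to all the $i\ell U$. On the other hand, $F(U)$ is orthogonal to all of them by symmetry. So it suffices to solve
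\[
\tilde F(U):=F(U)+\Pi(U-U^*)=0 .
\]
The same remark shows that the linearization of $\tilde F$ at $(U^*,\xi^*)$, restricted to $Z$, is injective. We normalize $U^\infty$ by $\Pi(U^\infty-U^*)=0$.

We view $\tilde F$ as a polynomial in $\xi$ and in the real and imaginary parts of the $U_h$, and we complexify these variables. On $u(h)=(Y_h,\overline{Y_{-h}})$ its linearization acts as $L_{0,0}+\Pi$. Here $\cW+\nu$ is the convolution by the Fourier coefficients of
\[
\begin{pmatrix}m|U|^{p-1}&(m-1)|U|^{p-3}U^2\\(m-1)|U|^{p-3}\overline U^2&m|U|^{p-1}\end{pmatrix}.
\]

\smallskip\noindent\textbf{The first approximation.}
Let $N_0=\lfloor\lambda^{1/5}\rfloor$. By \eqref{poly}, $|Q|\ge\lambda/2$ on $\BB_{N_0}\setminus Z$. Consider the map $(1+|Q|)^{-1}1_{\BB_{N_0}}\tilde F$ on sequences supported in $\BB_{N_0}$, with the norm $\|\cdot\|_{(3)}$. It is bounded on bounded sets uniformly in $\lambda$, and it tends to zero at $(1_{\BB_{N_0}}U^*,\xi^*)$.

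Up to $o(1)$, its derivative there is block triangular. The block on $\BB_{N_0}\setminus Z$ is diagonal with entries $\pm1$. The block on $\BB_{N_0}\cap Z$ is a finite section of an injective operator of the form identity plus compact. So the derivative has a uniformly bounded inverse. The implicit function theorem gives a zero $U_0(\xi)$, holomorphic on a fixed complex ball, which converges uniformly to $U^\infty(\xi)$. It satisfies $\|\tilde F(U_0)\|_{(2)}\le Ce^{-\sqrt{N_0}}$.

For real $\xi$, the restriction of $\tilde F'(U_0)$ to $\BB_{N_0}$ is a finite Hermitian matrix with a bounded inverse in some norm. So it has a spectral gap at zero of fixed size. Outside a fixed ball, (F1) applies to all sites of $\BB_{N_0}$. For the sites in that ball we use Lemma \ref{shield} with a fixed large $B$. Hence all sites of $\BB_{N_0}$ are regular for $\tilde F'(U_0)$ at a fixed scale.

\smallskip\noindent\textbf{The iteration.}
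Define $\gamma$ by $(2p)^\gamma=3/2$, so that $\gamma<1/4$, and put
\[
N_j=(2p)^jN_0,\quad a_j=1+\frac1{j+1},\quad\eps_j=e^{-N_j^\gamma},\quad S_j=N_j^{\gamma/A},\quad S_{-1}=0 .
\]
Let $\rho_0$ be a small constant, and let $\rho_j=\exp(-\log^{C_3}N_j)$ for $j\ge1$, with $C_3$ large. Let $\cO_0$ be the part of the real ball where (D) holds. Its complement has measure $O(1/\lambda)$.

We construct decreasing sets $\cO_j$, and sequences $U_j$ supported in $\BB_{N_j}$ and holomorphic on the $\rho_j$-neighborhood of $\cO_j$, on which
\begin{equation}\label{induct}
\|\tilde F(U_j)\|_{(a_j)}\le\eps_j,\qquad\|U_j-U_{j-1}\|_{(a_j)}\le\eps_{j-1}^{1/2}\quad(j\ge1).
\end{equation}
By Cauchy's estimates, the increments have Lipschitz constants $O(\eps_{j-1}^{1/2}/\rho_j)$ on the $\rho_j/2$-neighborhood of $\cO_j$. The sum of these constants tends to zero as $\lambda\to\infty$.

Suppose that $U_j$ is constructed, and compute $\cW$ from it. For $|x|>N_0$ put $s_x=\lceil\log^2|x|\rceil$. We obtain $\cO_{j+1}$ from $\cO_j$ by imposing the following conditions, in this order.
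\begin{enumerate}
\item[(i)] (M$_s$) holds with doubled threshold, for all $s>\lambda^{c_0}$ in $(S_{j-1},S_j]$.
\item[(ii)] $x$ is $r(s_x)$-regular for $L_{0,0}$, for all $|x|>N_0$ with $s_x\in(S_{j-1},S_j]$.
\end{enumerate}
All later changes of $\cW$ add up to $O(\eps_j^{1/2})$, which is much smaller than $e^{-r(S_j)^{1/3}}$. So at all later stages (M$_s$) still holds and these sites $x$ are weakly regular. The same is true of the sites of $\BB_{N_0}$. The operator $\Pi$ vanishes on the rows involved in (ii).

By Lemma \ref{melnikov}, (i) costs a measure $s^{-2}$ for each $s$. For (ii), fix $x$ and a point $\xi\in\cO_j$ satisfying (i). Move $\bar\omega$ to $\bar\omega+tx/(x\cdot x)$, with $t$ complex and $|t|\le T/10$. On the rows in $\BB(x,r(s_x))$, the operator becomes a translate of $L_{Kx,\,\omega\cdot x+t}+\cE(t)$, where $\omega$ and $\cW$ are frozen at $\xi$ and
\[
|\cE|_1\le C\,\frac{r(s_x)+\rho_j^{-1}}{|x|}\le|x|^{-1/2}\le e^{-s_x^{1/4}} .
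\]
For $j\ge1$ we used here that $s_x>S_{j-1}$ implies $|x|\ge\rho_j^{-4}$. By Proposition \ref{LDT}(b), condition (ii) for $x$ fails on a set of $t\in[-1,1]$ of length at most $e^{-s_x}$. On each line with this direction, the remaining frequencies can be covered by such segments with bounded overlap. So $x$ costs a measure $Ce^{-s_x}$. Over all stages we remove at most
\[
\sum_{s>\lambda^{c_0}}s^{-2}+C\sum_{|x|>N_0}e^{-\log^2|x|}=o(1).
\]

Now let $\xi\in\cO_{j+1}$, $L=\tilde F'(U_j)$ and $\Omega=\BB_{pN_j}$. Then $\Omega$ contains the support of $\tilde F(U_j)$, and $L$ maps sequences supported in $\Omega$ to sequences supported in $\BB_{N_{j+1}}$. Since $\lceil\log^2(pN_j)\rceil\le S_j$, every site of $\Omega$ is weakly $r$-regular with $r=\lceil\log^2(pN_j)\rceil^A$. Let $\psi$ be the multiplication by $e^{a_j\sqrt{|h|}}$, and consider the real matrix
\[
\mathsf C=\psi1_\Omega L1_{\BB_{N_{j+1}}}\psi^{-1}.
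\]
Lemma \ref{weight}, with $a=a_j$ and $x_0=0$, bounds its transpose from below. Thus $\|(\mathsf C\mathsf C^{T})^{-1}\|\le M_j:=\exp(\log^{5A}N_j)$. The matrix $\mathsf C$ and its derivative in $\xi$ are bounded by $N_j^C$. So the bound $2M_j$ holds on the complex $\rho_{j+1}$-neighborhood of $\cO_{j+1}$. There we define
\[
U_{j+1}=U_j+Y,\qquad Y=-\psi^{-1}\mathsf C^{T}(\mathsf C\mathsf C^{T})^{-1}\psi\tilde F(U_j).
\]
Then $\|Y\|_{(a_j)}\le M_j^2\eps_j$, and $\tilde F(U_{j+1})=1_{\Omega^c}LY+O(\|Y\|_{(a_j)}^2)$. Hence
\[
\|\tilde F(U_{j+1})\|_{(a_{j+1})}\le M_j^5\big(\eps_je^{-\sqrt{N_j}/(j+2)^2}+\eps_j^2\big)\le\eps_j^{3/2}=\eps_{j+1}.
\]
This proves \eqref{induct} at the next stage. The limit of the $U_j$ has the required properties on $\bigcap\cO_j$, and we take a compact subset of positive measure.
\end{proof}

\section{The statistical ensemble and the invariant measure}\label{S8}

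\subsection{One family of tori}
Fix $f,q,\eps$ as in Section \ref{S2}, and apply Theorems \ref{design} and \ref{KAM}. For $\xi\in\cO$ and $(\varphi_0,\varphi)\in\T\times\T^n$, set
\[
u_{\xi,\varphi_0,\varphi}(x)=e^{i\varphi_0}\sum_hU_h(\xi)e^{i(h\cdot\varphi+Kh\cdot x)} .
\]
This defines a continuous map into $C^\infty(\T^d)$. Let $\Sigma_f$ be its compact image, and let $\mu_f$ be the image of the normalized Lebesgue measure on $\cO\times\T^{1+n}$. The equation \eqref{NLS} acts by $(\varphi_0,\varphi)\mapsto(\varphi_0-\nu t,\varphi-\omega t)$. So these data generate global smooth quasi-periodic solutions, and $\Sigma_f$ and $\mu_f$ are invariant.

\begin{prop}\label{family}
Given $j\ge1$, the construction can be carried out so that:
\begin{enumerate}
\item[(a)] $\mu_f\{\|u-f\|_{L^q}<\eps\}>0$;
\item[(b)] $0\notin\Sigma_f$, and $\|\phi^tu\|_{H^s}\le2\|u\|_{H^s}$ for $u\in\Sigma_f$, $t\in\R$ and $0\le s\le j$;
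\item[(c)] the laws of $M$ and $E$ under $\mu_f$ are absolutely continuous.
\end{enumerate}
\end{prop}

\begin{proof}
We take the ball around $\xi^*$ small, and then $\lambda$ large.

(a) For each $h\ne0$ we have $Kh\neq0$ when $\lambda$ is large. By Weyl's criterion, the images of Haar measure under $x\mapsto K^Tx$ converge to Haar measure on $\T^n$. Hence
\[
\|U^*(K^T\cdot)-f\|_{L^q(\T^d)}\longrightarrow\|U^*-f\|_{L^q(\widehat\Lambda)}<\eps .
\]
Moreover $U(\xi)$ is uniformly close to $U^*$. So $\|u_{\xi,\varphi_0,\varphi}-f\|_{L^q}<\eps$ for all $\xi\in\cO$ and all small $(\varphi_0,\varphi)$.

(b) By \eqref{poly}, $K$ is injective on $\BB_{N_0}$. So the $H^s$ norm of the sum over $\BB_{N_0}$ does not depend on $(\varphi_0,\varphi)$, and it is bounded below. The rest of the sum has norm at most $C\sup_{|h|>N_0}(2\lambda_*|h|)^je^{-\sqrt{|h|}}$, which tends to zero.

(c) We first look at the resonant family. The vector $Y=\partial_\nu U^\infty(\xi^*)$ satisfies $\cA''(Y,\cdot)=2\re\langle U^*,\cdot\rangle$, so it is not a symmetry direction. If it were orthogonal to $U^*$, it would lie in the kernel of the restricted Hessian. Hence $\sum|U^\infty_h|^2$ has a nonzero differential at $\xi^*$.

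For the twins, \eqref{twins} gives $\xi(\fs)-\xi(\fs')=(I_\fs-I_{\fs'})G$ along the family, and $I_\fs=I_{\fs'}$ at $\xi^*$. So one of them, say $\fs$, has $dI_\fs\ne0$ at $\xi^*$. In Section \ref{S6} we number the indeterminates of $\fs$ last. Then $|\kappa(\fs)|$ grows faster in $\lambda$ than $\kappa$ of every other generator.

By (D) and the conservation laws, $M$ and $E$ do not depend on $(\varphi_0,\varphi)$. So they equal their averages:
\[
M=\frac12\sum_h|U_h|^2,\qquad E=\frac12\sum_h(1+|Kh|^2)|U_h|^2+\frac{\E|U|^{p+1}}{p+1}.
\]
By Theorem \ref{KAM}, the Lipschitz constants on $\cO$ of
\[
2M-\sum_h|U_h^\infty|^2\qquad\text{and}\qquad\frac{2E}{|\kappa(\fs)|^2}-|U_\fs^\infty|^2
\]
tend to zero. Therefore each of $M$ and $E$ is bi-Lipschitz on the intersections of $\cO$ with the lines of a suitable fixed direction. By Fubini's theorem, preimages of null sets are null.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
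The chiral trigonometric polynomials with coefficients in $\mathbb Q(i)$ are dense in every $L^q$, $q<\infty$. Enumerate the triples $(f_j,q_j,\eps_j)$ formed by such a polynomial, a rational $q_j\in[2,p-1)$, and a rational $\eps_j>0$ as small as required in Section \ref{S2}. Let $(\Sigma_j,\mu_j)$ be given by Proposition \ref{family} for the $j$-th triple and the index $j$, and set
\[
\Sigma=\bigcup_{j\ge1}\Sigma_j,\qquad\mu=\sum_{j\ge1}2^{-j}\mu_j .
\]
Existence and invariance in (1) hold on each $\Sigma_j$. Assertions (2) and (4) follow from parts (a) and (c) of Proposition \ref{family}.

Fix $s\ge0$. The ratio $\|\phi^tu\|_{H^s}/\|u\|_{H^s}$ is at most $2$ on $\Sigma_j$ for $j\ge s$. It is also bounded on each of the finitely many other $\Sigma_j$, since these are compact invariant sets not containing $0$. This is the first bound in (3). For $s>d/2$ the space $H^s$ is an algebra. Duhamel's formula and Gronwall's lemma then give the uniqueness in (1) and, together with the first bound, the second bound in (3). \qed

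\end{document}
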